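\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hx}{\hat{x}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\su}[1]{^{[#1]}}
\newcommand{\sut}[1]{^{\langle #1\rangle}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
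\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bimodule herds and effective descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring maps over which bimodule herds correspond bijectively to Galois
comodules of entwining structures are determined. The correspondence holds for
all bimodules if and only if the map is an effective descent morphism. It holds
for all progenerators if and only if the map is pure and descent data of finite
type are effective, and this condition is shown to be strictly weaker. These
results replace the flatness and splitting hypotheses in a theorem of
Brzezi\'nski and Vercruysse by necessary and sufficient ones. Purity suffices
for central ring maps and, if it is two-sided, for invertible entwinings. It
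does not suffice in general: a finite-dimensional herd is constructed which
admits no right Galois entwining, although both underlying ring maps split on
each side.
\end{abstract}
\maketitle

\section{Introduction}

A torsor remembers its structure group through the ternary operation
$(x,y,z)\mapsto xy^{-1}z$, from which the group is recovered as a quotient of
the set of pairs. In algebra the operation becomes a co-operation and the
quotient becomes an equaliser, so the reconstruction depends on the behaviour of
an equaliser under tensor products. Schauenburg \cite{Sch} observed that a
quantum torsor in the sense of Grunspan \cite{Gru} defines a descent datum, and
obtained its Hopf algebra by faithfully flat descent. B\"ohm and Brzezi\'nski
\cite{BB} proved a corresponding result for faithfully flat pre-torsors over
non-commutative base rings.

Brzezi\'nski and Vercruysse \cite{BV} passed from algebras to bimodules. Given
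ring maps $\alpha:R\to A$ and $\beta:S\to B$, a \emph{herd} is a $B$-$A$
bimodule $T$ with a ternary co-operation called a \emph{shepherd}. Their main
result \cite[Theorem~2.18, Remark~2.19]{BV} assumes that $T$ is a progenerator
over $A$, that $B=\End_A(T)$, and that
\begin{enumerate}[(i)]
\item $A$ is a faithfully flat right $R$-module and $B$ is a faithfully flat
left $S$-module, or
\item $\alpha$ and $\beta$ are split extensions, i.e.\ they have bimodule
retractions.
\end{enumerate}
It states that shepherds on $T$ correspond bijectively to right entwining
structures over $R$ for which $T$ is a Galois comodule with endomorphism ring
$S$, and also to the analogous left entwining structures over $S$.

Flatness is retained in the later, categorical, versions of this result. B\"ohm
and Menini \cite{BM} work with regular adjunctions, which for modules are given
by faithful flatness, and obtain a comonad that need not come from a coring.
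Booker and Street \cite{BS} use a codescent condition for herds that are
comonoids in a braided category, but their standing assumption on coequalisers
is, in the case of algebras, again one of flatness. The purpose of this paper is
to find the exact hypothesis under which the correspondence holds.

Section~\ref{se.descent} starts with a form of the correspondence that needs no
hypothesis. By Theorem~\ref{thm.free}, herds are the same as Galois comodules of
corings equipped with a compatible descent datum. The datum is the bimodule
version of that in \cite[Lemma~3.3]{Sch}. If $\alpha$ is right pure, then a
shepherd comes from an entwining precisely when its datum is effective; see
Proposition~\ref{prop.pure}.

In Section~\ref{se.main} we show that every descent datum is detected by a herd.
The herds used for this are built from triangular corings, in the manner of the
infinite comatrix corings of \cite{EG2}. This leads to the main result,
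Theorem~\ref{thm.main}, which concerns a fixed $\alpha$ and varying $\beta$ and
$T$. Entwinings are determined by their shepherds if and only if $\alpha$ is
right pure. The correspondence is bijective for all $T$, finitely generated or
not, if and only if $\alpha$ is an effective descent morphism. It is bijective
for all progenerators if and only if $\alpha$ is right pure and descent data of
finite type are effective. The resulting extension of the theorem of \cite{BV}
is Corollary~\ref{cor.BV}.

Section~\ref{se.examples} contains examples which separate these three
conditions. In particular, the most natural common generalisation of (i) and
(ii), namely that $\alpha$ and $\beta$ be pure, is not sufficient, even if
purity is required on both sides.

\subsection*{Notation}
Rings are associative and unital, and $\alpha:R\to A$, $\beta:S\to B$ are ring
maps. The name of an object also denotes its identity map, and summation signs
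in tensors are omitted. We write $P^*=\Hom_A(P,A)$ for a right $A$-module $P$,
and $X^+=\Hom_\ZZ(X,\QQ/\ZZ)$ for any module $X$. For a left $R$-module $V$, the
map $\eta_V:V\to A\ot_RV$ is $v\mapsto 1\ot v$. Results of \cite{BV}, \cite{Cae}
and \cite{Mes} are numbered as in the arXiv versions.

\section{Herds and descent data}\label{se.descent}
In this section the construction of an entwining from a herd is reduced to the
effectivity of a single descent datum.

\subsubsection*{Descent data}
We first fix the terminology and collect the consequences of purity.

\begin{definition}
A \emph{descent datum} is a left $A$-module $M$ with a left $A$-linear map
$\theta:M\to A\ot_RM$, $m\mapsto m\su{-1}\ot m\su0$, such that
\begin{equation}\label{eq.datum}
m\su{-1}m\su0=m,\qquad m\su{-1}\ot\theta(m\su0)=m\su{-1}\ot1\ot m\su0 .
\end{equation}
For a left $R$-module $V$, let $K(V)$ be the datum $A\ot_RV$ with
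$\theta=A\ot_R\eta_V$. A datum is \emph{effective} if it is isomorphic to some
$K(V)$. A \emph{bimodule datum} is a descent datum on an $A$-bimodule for which
$\theta$ is right $R$-linear.

An $A$-bimodule is \emph{of finite type} if it is isomorphic to $P^*\ot_EQ$,
where $E$ is a ring and $P$, $Q$ are $E$-$A$ bimodules that are finitely
generated and projective over $A$. The map $\alpha$ is called
\begin{enumerate}[(a)]
\item \emph{right pure} if $\eta_V$ is injective for all $V$;
\item \emph{finitely effective} if it is right pure and all bimodule data of
finite type are effective;
\item \emph{effective} if it is right pure and all descent data are effective.
\end{enumerate}
It is \emph{left pure} if $\alpha^\op:R^\op\to A^\op$ is right pure.
\end{definition}

The functor $K$ has a right adjoint $M\mapsto M^\co=\ker d_M$, where
$d_M=\theta-\eta_M$. The unit is $\eta$ and the counit is the multiplication
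$\mu_M:A\ot_RM^\co\to M$. By Lemma~\ref{lem.pure}(1) below, $\alpha$ is
effective exactly when $K$ is an equivalence, that is, when $\alpha$ is an
effective descent morphism for left modules. This is known to hold if $A$ is a
faithfully flat right $R$-module \cite[Proposition~2.5]{Cae}. It also holds if
$\alpha^+$ has an $R$-bimodule section, for instance if $\alpha$ is a split
extension \cite[Theorem~3.3]{Mes}.

For any datum $M$, the map $\theta\ot_\ZZ A$ makes $M\ot_\ZZ A$ a bimodule
datum. \emph{If $M$ is finitely generated, then $M\ot_\ZZ A$ is of finite type.}
Indeed, write $M=A^n/L$, let $I\subseteq\Mat_n(A)$ consist of the matrices with
all rows in $L$, and let $E=\ZZ\oplus I$ be obtained by adjoining a unit to $I$.
Let $E$ act on rows by matrix multiplication and on $A$ through $E\to\ZZ$. Since
$A^nI=L$, we get $A^n\ot_EA\cong M\ot_\ZZ A$.

A morphism $f$ is \emph{regular} if $fgf=f$ for some morphism $g$. The use of
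character modules in the next two lemmas follows \cite{Mes} and \cite{Cae}.

\begin{lemma}\label{lem.regular}
Let $d$ be a map of left modules over a ring $\Lambda$. If $d^+$ is a regular
map of right $\Lambda$-modules, then every functor $U\ot_\Lambda-$ preserves the
kernel of $d$.
\end{lemma}
\begin{proof}
The kernel and the image of a regular map are direct summands, so
$\Hom_\Lambda(U,-)$ preserves the cokernel of $d^+$. The claim follows because
$(U\ot_\Lambda X)^+\cong\Hom_\Lambda(U,X^+)$ and $(-)^+$ is exact and faithful.
\end{proof}

\begin{lemma}\label{lem.pure}
Let $\alpha$ be right pure and let $M$ be a descent datum.
\begin{enumerate}[\upshape(1)]
\item The map $\eta_V:V\to K(V)^\co$ is bijective for all $V$. Hence $K$ is
fully faithful, and $M$ is effective if and only if $\mu_M$ is bijective.
\item The maps $\eta_V^+$ have additive sections $s_V:V^+\to(A\ot_RV)^+$ that
are natural in $V$.
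\item If $M\ot_\ZZ A$ is effective, then so is $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q$ be the projection onto the cokernel of $\eta_V$. If
$\xi\in K(V)^\co$, then $1\ot\xi=(A\ot_R\eta_V)(\xi)$, so $1\ot q(\xi)=0$. Purity
gives $q(\xi)=0$. The other claims hold for any adjunction with invertible unit.

(2) Since $\eta_{R^+}$ is injective, the dual map
$\Hom_R(R^+,A^+)\to\Hom_R(R^+,R^+)$ is surjective. Thus $\alpha^+$ has a left
$R$-linear section $s$. Put $s_V=\Hom_R(V,s)$.

(3) Write $d=d_M$. By \eqref{eq.datum}, $(A\ot_Rd)\theta=0$, so
$$
d^+s_Md^+=\theta^+s_Md^+-d^+=\theta^+(A\ot_Rd)^+s_{A\ot_RM}-d^+=-d^+ .
$$
Lemma~\ref{lem.regular} with $\Lambda=\ZZ$ gives
$(M\ot_\ZZ A)^\co\cong M^\co\ot_\ZZ A$. Therefore $\mu_M\ot_\ZZ A$ is bijective.
Any left $A$-linear map $f$ is an additive retract of $f\ot_\ZZ A$, by means of
$m\mapsto m\ot1$ and $m\ot a\mapsto am$. Hence $\mu_M$ is bijective.
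\end{proof}

\subsubsection*{Herds as Galois comodules}
The following notions are those of \cite[Definitions~2.1 and~2.4]{BV}.

\begin{definition}
Let $T$ be a $B$-$A$ bimodule. A \emph{formal dual} of $T$ is an $A$-$B$
bimodule $\hT$ with an $A$-bimodule map $\pr--:\hT\ot_ST\to A$ and a
$B$-bimodule map $[-,-]:T\ot_R\hT\to B$ such that
\begin{equation}\label{eq.dual}
[x,\hx]y=x\pr\hx y,\qquad \hx[x,\hat y]=\pr\hx x\hat y .
\end{equation}
A \emph{shepherd} is an $S$-$R$ bimodule map $\gamma:T\to T\ot_R\hT\ot_ST$,
$x\mapsto x\sut1\ot x\sut2\ot x\sut3$, such that
\begin{gather}
[x\sut1,x\sut2]\ot_Sx\sut3=1\ot_Sx,\tag{H1}\\
x\sut1\ot_R\pr{x\sut2}{x\sut3}=x\ot_R1,\tag{H2}\\
\gamma(x\sut1)\ot x\sut2\ot x\sut3=x\sut1\ot x\sut2\ot\gamma(x\sut3).\tag{H3}
\end{gather}
The pair $(T,\gamma)$ is a \emph{herd}. The set of shepherds is denoted by
$\Sh(T)$.
\end{definition}

From now on $T$ comes with a formal dual. When we call $T$ a
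\emph{progenerator}, we mean that it is a progenerator over $A$, that
$B=\End_A(T)$, and that $\hT=T^*$ with the usual pairings.

\begin{definition}
Let $\cC$ be an $A$-coring. A left $S$-linear coaction
$\varrho:T\to T\ot_A\cC$, $x\mapsto x\sw0\ot x\sw1$, is \emph{Galois} if the maps
\begin{align*}
\can&:\hT\ot_ST\to\cC, & \hx\ot x&\mapsto\pr\hx{x\sw0}x\sw1,\\
\can'&:B\ot_ST\to T\ot_A\cC, & b\ot x&\mapsto bx\sw0\ot x\sw1,
\end{align*}
are bijective.
\end{definition}

For any left $S$-linear coaction, \eqref{eq.dual} gives
\begin{equation}\label{eq.cans}
\can'([y,\hx]\ot x)=y\ot_A\can(\hx\ot x).
\end{equation}
For a progenerator this says that $\can'=T\ot_A\can$. We thus recover the Galois
comodules of \cite{EG1} and \cite{BV}, except that $S$ need not be all of
$\End^\cC(T)$; that point is dealt with in Corollary~\ref{cor.BV}. The
definition also covers the Galois comodules of \cite{Wis}, which need not be
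finitely generated.

If $\cC$ is a bimodule datum and $Y$ is a right $A$-module, put
$$
\theta_Y=Y\ot_A\theta:\ Y\ot_A\cC\to Y\ot_R\cC .
$$
This is a section of the canonical surjection, and it is natural in $Y$.

\begin{definition}
A \emph{descent coring} is an $A$-coring $(\cC,\Delta,\eps)$ which is also a
bimodule datum and satisfies, with $\tD=\theta_\cC\Delta$,
\begin{gather}
c\su{-1}\ot_R\eps(c\su0)=\eps(c)\ot_R1,\tag{D1}\\
(\theta\ot_R\cC)\tD=(A\ot_R\tD)\theta.\tag{D2}
\end{gather}
\end{definition}

\begin{theorem}\label{thm.free}
For arbitrary $\alpha$, $\beta$ and $T$, the formula
$$
\gamma=(T\ot_R\can^{-1})\,\theta_T\,\varrho
$$
defines a bijection from the isomorphism classes of descent corings $\cC$ with a
Galois coaction $\varrho$ on $T$ onto $\Sh(T)$. The inverse assigns to $\gamma$
the bimodule $\cC=\hT\ot_ST$ with
\begin{equation}\label{eq.recover}
\begin{gathered}
\varrho(x)=x\sut1\ot_Ax\sut2\ot_Sx\sut3,\qquad \Delta=\hT\ot_S\varrho,\qquad
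\eps=\pr--,\\
\theta(\hx\ot x)=\pr\hx{x\sut1}\ot_Rx\sut2\ot_Sx\sut3 .
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof}
Start with $(\cC,\theta,\varrho)$, and identify $\cC$ with $\hT\ot_ST$ by the
$A$-bimodule isomorphism $\can$. Then $\gamma=\theta_T\varrho$ is an $S$-$R$
bimodule map, and its projection to $T\ot_A\cC$ is $\varrho$. Applying the left
$A$-linear maps $\Delta$, $\eps$ and $\theta$ to
$\hx\ot x=\pr\hx{x\sw0}x\sw1$ gives the other formulas in \eqref{eq.recover}. In
particular $\gamma$ determines the triple up to isomorphism, and
$\tD=\hT\ot_S\gamma$.

By \eqref{eq.cans}, $\can'$ sends both sides of (H1) to $\varrho(x)$, so (H1)
holds. By (D1), the left side of (H2) is $x\sw0\eps(x\sw1)\ot1=x\ot1$. The
naturality of $\theta_Y$ and the coassociativity of $\varrho$ give
\begin{align*}
(\gamma\ot_R\cC)\gamma
&=(\theta_T\ot_R\cC)\,\theta_{T\ot_A\cC}\,(T\ot_A\Delta)\varrho
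=\bigl(T\ot_A((\theta\ot_R\cC)\tD)\bigr)\varrho,\\
(T\ot_R\tD)\gamma&=\bigl(T\ot_A((A\ot_R\tD)\theta)\bigr)\varrho .
\end{align*}
Thus (H3) follows from (D2).

Conversely, let $\gamma$ be a shepherd. By \cite[Corollary~2.8]{BV}, the first
line of \eqref{eq.recover} makes $\cC=\hT\ot_ST$ an $A$-coring and $T$ a right
$\cC$-comodule. By \eqref{eq.dual} and (H1),
$$
\pr\hx{x\sut1}x\sut2\ot x\sut3=\hx[x\sut1,x\sut2]\ot x\sut3=\hx\ot x .
$$
Hence $\can$ is the identity, and $\theta$ satisfies the first equation in
\eqref{eq.datum}. By (H3) and (H2),
$$
(T\ot_R\theta)\gamma(x)=x\sut1\ot1\ot x\sut2\ot x\sut3 .
$$
Applying $\pr\hx-$ to the first factor gives the second equation in
\eqref{eq.datum}. Multiplying the first two factors gives
$\theta_T\varrho=\gamma$, and so $\tD=\hT\ot_S\gamma$. Now (D1) and (D2) result
from applying $\pr\hx-$ to the first factor in (H2) and (H3).

It remains to invert $\can'$. By (H1),
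$b\ot x=[bx\sut1,x\sut2]\ot x\sut3$ in $B\ot_ST$. In particular $b\ot x=0$ if
$bT=0$, as is the case for $b=[ya,\hx]-[y,a\hx]$. So
$y\ot_A\hx\ot_Sx\mapsto[y,\hx]\ot_Sx$ is well defined. It is a left inverse of
$\can'$ by the formula just used, and a right inverse by \eqref{eq.cans}.
\end{proof}

\subsubsection*{Herds and entwinings}
We use entwining structures in their coring form; cf.\ \cite[Section~2]{Brz}. A
\emph{right entwining} over $R$ is an $R$-coring $C$ with an $R$-bimodule map
$\psi:C\ot_RA\to A\ot_RC$ such that the action $(a\ot c)a'=a\psi(c\ot a')$ makes
$A\ot_RC$ an $A$-coring with coproduct $A\ot_R\Delta_C$ and counit
$A\ot_R\eps_C$. This action extends the right $R$-action, and it determines
$\psi$.

\begin{definition}
A \emph{right Galois entwining} on $T$ is a right entwining $(C,\psi)$ with a
Galois coaction $\varrho:T\to T\ot_A(A\ot_RC)=T\ot_RC$. An isomorphism of these
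is an isomorphism of $R$-corings that respects $\psi$ and $\varrho$. The
collection of isomorphism classes is denoted by $\Ent(T)$. Left Galois
entwinings over $S$ are defined by passing to opposite rings.
\end{definition}

The coring $A\ot_RC=K(C)$ is a descent coring: (D1) is clear, and both sides of
(D2) send $a\ot c$ to $a\ot(1\ot c\sw1)\ot(1\ot c\sw2)$. So
Theorem~\ref{thm.free} provides a map
$$
\Phi_T:\Ent(T)\to\Sh(T),\qquad
\gamma(x)=x\sw0\ot_R\can^{-1}(1\ot x\sw1).
$$
For progenerators this is the construction of \cite[Example~2.11]{BV}.

\begin{proposition}\label{prop.pure}
If $\alpha$ is right pure, then $\Phi_T$ is injective. Its image consists of the
shepherds for which the descent datum $\hT\ot_ST$ of \eqref{eq.recover} is
effective.
\end{proposition}
\begin{proof}
Suppose that two Galois entwinings, with corings $C$ and $C'$, have the same
shepherd. Theorem~\ref{thm.free} gives an isomorphism $K(C)\to K(C')$ of descent
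corings that respects the coactions. Since $K$ is fully faithful, it equals
$K(f)$ for an isomorphism $f$ of $R$-corings. The right $A$-linearity of $K(f)$
says that $f$ respects the entwining maps. Thus $\Phi_T$ is injective.

A shepherd in the image has the effective datum $K(C)$. Conversely, suppose that
$\cC=\hT\ot_ST$ is effective, and let $\iota:C=\cC^\co\to\cC$ be the inclusion.
Then $C$ is an $R$-bimodule, and $\mu_\cC$ identifies $K(C)$ with $\cC$, both as
a descent datum and as an $A$-$R$ bimodule. Consequently
$$
\cC\ot_A\cC=K(C\ot_RC),\qquad \cC\ot_R\cC=K(C\ot_R\cC),\qquad
\theta_\cC=K(C\ot_R\iota).
$$
By (D1), $\eps:K(C)\to K(R)$ is a morphism of descent data, and by (D2) so is
$\theta_\cC\Delta$. The morphism $\theta_\cC$ has a left $A$-linear retraction,
so $A\ot_R\theta_\cC$ is injective. Therefore $\Delta$ is a morphism of descent
data too.

As $K$ is full, $\Delta=K(\Delta_C)$ and $\eps=K(\eps_C)$ for left $R$-linear
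maps $\Delta_C:C\to C\ot_RC$ and $\eps_C:C\to R$. Their right $R$-linearity,
coassociativity and counitality are equalities between left $R$-linear maps.
These hold after applying $K$, and $K$ is faithful. Thus $C$ is an $R$-coring,
and $\psi(c\ot a)=\mu_\cC^{-1}(ca)$ is an entwining with $A$-coring $\cC$.
Together with $\varrho$ it is a Galois entwining, whose shepherd is the given
one by Theorem~\ref{thm.free}.
\end{proof}

\section{The exact hypotheses}\label{se.main}
In this section we show that the sufficient conditions supplied by
Proposition~\ref{prop.pure} are necessary.

\subsubsection*{Triangular corings}
For an $A$-bimodule $N$, let
$$
\cC(N)=Ag_1\oplus N\oplus Ag_2
$$
be the $A$-coring in which $g_1$ and $g_2$ are free grouplike generators
commuting with $A$, and
$$
\Delta(n)=g_1\ot n+n\ot g_2,\qquad\eps(n)=0\qquad(n\in N).
$$
If $N$ is a bimodule datum, extend $\theta$ by $\theta(ag_i)=a\ot g_i$. Then
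$\cC(N)$ is a descent coring. Indeed, only (D2) on $N$ needs checking. One has
$\tD(n)=n\su{-1}g_1\ot n\su0+n\ot g_2$, and by \eqref{eq.datum} both sides of
(D2) send $n$ to $n\su{-1}\ot g_1\ot n\su0+\theta(n)\ot g_2$.

\begin{lemma}\label{lem.test}
For every $A$-bimodule $N$ there is a right $\cC(N)$-comodule $T$ which is a
projective generator over $A$, and whose coaction is Galois for
$$
B=\End_A(T),\qquad \hT=T^*,\qquad S=\End^{\cC(N)}(T).
$$
If $N$ is of finite type, then $T$ can be chosen to be a progenerator.
\end{lemma}
\begin{proof}
Consider triples $X=(P,Q,\nu)$, where $P$ and $Q$ are finitely generated
projective right $A$-modules and $\nu:Q\to P\ot_AN$ is $A$-linear. We regard $X$
as the comodule $P\oplus Q$ with
$$
\varrho(p)=p\ot g_1,\qquad\varrho(q)=\nu(q)+q\ot g_2 .
$$
A pair of $A$-linear maps $u:P\to P'$, $v:Q\to Q'$ with $(u\ot_AN)\nu=\nu'v$ is a
comodule map. Let $\cX$ be a set of triples containing $X_1=(A,0,0)$ and
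$X_2=(0,A,0)$, and put $T=\bigoplus_{X\in\cX}X$.

The projections $e_X$ onto the summands lie in $S$. Hence $T^*\ot_ST$ is spanned
by the tensors $f\ot x$ with $f\in X^*$, $x\in X$ and $X\in\cX$. Moreover,
$fh\ot x=f\ot h(x)$ for every comodule map $h$ between members of $\cX$. Let
$\xi_i=\mathrm{id}_A\ot1$ be formed in $X_i$. An element $p\in P$ defines a
comodule map $X_1\to X$, and a functional $f'\in Q^*$ defines a comodule map
$X\to X_2$. It follows that
$$
f\ot p=f(p)\xi_1\quad(f\in X^*),\qquad f'\ot q=f'(q)\xi_2\quad(q\in Q).
$$
Thus $T^*\ot_ST=A\xi_1+\Omega+A\xi_2$, where $\Omega$ is spanned by the $f\ot q$
with $f\in P^*$ and $q\in Q$. On these summands
$$
\can(a\xi_i)=ag_i,\qquad\can(f\ot q)=(f\ot_AN)\nu(q)\in N .
$$
So $\can$ is bijective provided that it maps $\Omega$ bijectively onto $N$. We
choose $\cX$ accordingly.

Suppose first that $N=P^*\ot_EQ$ is of finite type. Take $\cX=\{X_1,X_2,X\}$,
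where $X=(P,Q,\nu)$ and $\nu(q)=\sum_ip_i\ot(p_i^*\ot_Eq)$ for a dual basis
$p_i,p_i^*$ of $P$. Elements of $E$ act on $X$ by comodule maps. Hence
$f\ot_Eq\mapsto f\ot_Sq$ is a well-defined surjection $N\to\Omega$. Its composite
with $\can$ is the identity, as required.

In general, let $\cX$ consist of all triples $(A^i,A^j,\nu)$ with $i,j\ge0$. It
is closed under direct sums, so every element of $\Omega$ is a single tensor
$f\ot q$ in some $X=(P,Q,\nu)$. For $n\in N$, let $Y_n=(A,A,1\mapsto1\ot n)$, and
let $\omega_n=(\mathrm{id}_A,0)\ot(0,1)$ be formed in $Y_n$. Then
$\can(\omega_n)=n$. If $n=\can(f\ot q)$, the comodule maps
$$
X\xrightarrow{\ (f,\,Q)\ }\bigl(A,Q,(f\ot_AN)\nu\bigr)
\xleftarrow{\ (A,\ a\mapsto qa)\ }Y_n
$$
show that $f\ot q=\omega_n$. Finally $\omega_0=0$, because the projection of
$Y_0$ onto its second summand is colinear. So $\can:\Omega\to N$ is bijective.

In both cases each $e_X$ is a finite sum of elements $[y,f]$, and
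$b\ot x=be_X\ot x$ for $x\in X$. Therefore the map
$T\ot_AT^*\ot_ST\to B\ot_ST$ induced by $[-,-]$ is surjective. By
\eqref{eq.cans}, its composite with $\can'$ is the bijection $T\ot_A\can$. Hence
$\can'$ is bijective.
\end{proof}

\subsubsection*{The correspondence}
We can now prove the main result. In its statement $\beta$, $T$ and $\hT$ vary,
while $\alpha$ is fixed.

\begin{theorem}\label{thm.main}
Let $\alpha:R\to A$ be a ring map.
\begin{enumerate}[\upshape(1)]
\item The map $\Phi_T$ is injective for all $T$ if and only if it is injective
for all progenerators, if and only if $\alpha$ is right pure.
\item The map $\Phi_T$ is bijective for all progenerators if and only if
$\alpha$ is finitely effective.
\item The map $\Phi_T$ is bijective for all $T$ if and only if $\alpha$ is
effective.
\end{enumerate}
\end{theorem}
\begin{proof}
The stated conditions on $\alpha$ are sufficient by
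Proposition~\ref{prop.pure}. For (2), note that $T^*\ot_ST$ is of finite type
when $T$ is a progenerator. We prove that they are necessary.

(1) Assume that $\Phi_T$ is injective for all progenerators. Let $W$ be an
$R$-bimodule such that the $A$-$R$ bimodule structure of $N=K(W)$ extends to an
$A$-bimodule structure of finite type. We claim that $\eta_W$ is injective.

Let $W'=\eta_W(W)\subseteq N$. The map $K(W)\to K(W')$ is surjective, and the
multiplication $A\ot_RW'\to N$ is its left inverse. So it is an isomorphism.
Form the triangular $R$-corings
$$
C=Rg_1\oplus W\oplus Rg_2,\qquad C'=Rg_1\oplus W'\oplus Rg_2 .
$$
Both $K(C)$ and $K(C')$ are identified with $\cC(N)$, so $C$ and $C'$ are
entwined with $A$. On the progenerator of Lemma~\ref{lem.test} they give two
Galois entwinings with the same shepherd. Hence there is an isomorphism
$f:C\to C'$ between these Galois entwinings. Since $K(f)$ commutes with the
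bijections $\can$, it is the identity of $\cC(N)$. That is,
$\eta_{C'}f=\eta_C$. Taking inverse images of $Ag_1\oplus Ag_2$, we obtain an
isomorphism of $R$-bimodules
$$
R^2\oplus\ker\eta_W\cong R^2 .
$$
The bimodule endomorphisms of $R^2$ are the $2\times2$ matrices over the centre
of $R$. A split surjective one is therefore invertible, and so $\ker\eta_W=0$.

Apply the claim to $W=R/nR$ for an integer $n\ge0$. Here $N=A/nA\cong A\ot_EA$,
where $E=\{(a,a')\in A\times A\mid a-a'\in nA\}$ acts on the two factors through
its two projections. Thus $R/nR\to A/nA$ is injective for all $n$. It follows
that $G\ot_\ZZ\alpha$ is injective for every abelian group $G$.

Next apply the claim to $W=V\ot_\ZZ A$, for a finitely generated left $R$-module
$V$. This is possible because $K(V)\ot_\ZZ A$ is of finite type, and it shows
that $\eta_V\ot_\ZZ A$ is injective. The map $V\to V\ot_\ZZ A$,
$v\mapsto v\ot1$, is injective too. Indeed, it is the composite of
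$V\to V\ot_\ZZ R$, which is split by the action, with $V\ot_\ZZ\alpha$. Hence
$\eta_V$ is injective. Passing to direct limits, $\alpha$ is right pure.

(2), (3) In both cases $\alpha$ is right pure by (1). Let $N$ be a bimodule
datum, of finite type in case (2). By Lemma~\ref{lem.test} and
Theorem~\ref{thm.free}, $\cC(N)$ is the descent coring of a herd, which is a
progenerator in case (2). Its shepherd is in the image of $\Phi_T$, so $\cC(N)$
is effective. By Lemma~\ref{lem.pure}(1), its direct summand $N$ is effective.
This proves (2). For (3), take $N=M\ot_\ZZ A$ for an arbitrary descent datum
$M$, and use Lemma~\ref{lem.pure}(3).
\end{proof}

The herds used in this proof are projective generators with
$S=\End^\cC(T)$. So the conditions remain necessary if attention is restricted
to such herds.

\begin{corollary}\label{cor.BV}
Let $T$ be a progenerator, and let $\alpha$ and $\beta^\op$ be finitely
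effective. Then there are bijections between
\begin{enumerate}[\upshape(a)]
\item shepherds on $T$;
\item isomorphism classes of right Galois entwinings $(C,\psi,\varrho)$ on $T$
with $S=\End^{A\ot_RC}(T)$;
\item isomorphism classes of left Galois entwinings on $T$ for which $R$ is the
comodule endomorphism ring of $T$.
\end{enumerate}
For the bijection between {\upshape(a)} and {\upshape(b)}, the hypothesis on
$\beta$ can be weakened to left or right purity.
\end{corollary}
\begin{proof}
Theorem~\ref{thm.main}(2) gives the bijection between (a) and (b), once we show
that the condition on $S$ is automatic. Let $b\in B$ be colinear. As $\can'$ is
injective, $b\ot_Sx=1\ot_Sbx$ for all $x\in T$. A dual basis of $T$ turns this
into $b\ot_S1=1\ot_Sb$. By Lemma~\ref{lem.pure}(1), applied to $\beta$ or
$\beta^\op$ with $V=S$, the map $\beta$ is a bijection from $S$ onto the set of
such $b$.

By Morita theory $T$ is also a progenerator as an $A^\op$-$B^\op$ bimodule, with
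the same formal dual. Reversing the tensor factors preserves the axioms of a
shepherd. So the same argument relates (a) and (c).
\end{proof}

Under either of the hypotheses (i) and (ii) of the Introduction, $\alpha$ and
$\beta^\op$ are effective. Thus Corollary~\ref{cor.BV} contains
\cite[Theorem~2.18, Remark~2.19]{BV}. If $\alpha$ and $\beta^\op$ are effective,
Theorem~\ref{thm.main}(3) and its mirror image also identify shepherds, right
Galois entwinings and left Galois entwinings on any $T$ whatsoever.

In two opposite situations the exact hypothesis takes a familiar form.

\begin{corollary}\label{cor.special}
\begin{enumerate}[\upshape(1)]
\item Let $R$ be commutative and $\alpha(R)$ central in $A$. Then $\Phi_T$ is
bijective for all progenerators, or for all $T$, if and only if $\alpha$ is
pure.
\item Let $A$ be von Neumann regular. Then $\Phi_T$ is bijective for all
progenerators, or for all $T$, if and only if $A$ is a faithfully flat right
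$R$-module.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A pure central map is effective by the theorem of Joyal and Tierney, in the
form \cite[Theorem~3.4]{Mes}. Now apply Theorem~\ref{thm.main}.

(2) It suffices to show that $A$ is flat if $\alpha$ is finitely effective, as
purity then makes it faithfully flat. Let $f:R^n\to R$ be left linear, with
kernel $L$ and image $I$. The $A$-linear map $K(f):A^n\to A$ is regular. So its
kernel $M$ is finitely generated and is preserved by $A\ot_R-$, and hence
inherits a descent datum. This datum is effective by Lemma~\ref{lem.pure}(3),
and $M^\co=L$ by Lemma~\ref{lem.pure}(1). Thus $M=AL$, which means that
$A\ot_RI\to A$ is injective. This holds for all finitely generated left ideals
$I$, so $A$ is flat.
\end{proof}

\subsubsection*{Invertible herds}
Call a shepherd \emph{invertible} if, for its descent coring $\cC$, the map
$$
\sigma:\cC\ot_RA\to A\ot_R\cC,\qquad c\ot a\mapsto\theta(c)a,
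$$
is bijective. For such shepherds effectivity follows from purity.

\begin{proposition}\label{prop.inv}
Let $\alpha$ be left and right pure. Then, for every $T$, the map $\Phi_T$ is a
bijection from the classes of Galois entwinings with bijective $\psi$ onto the
invertible shepherds.
\end{proposition}
\begin{proof}
If $\cC$ comes from an entwining, then $\sigma=K(\psi)$, which is bijective
exactly when $\psi$ is. By Proposition~\ref{prop.pure}, it remains to show that
$\cC$ is effective whenever $\sigma$ is bijective.

By \eqref{eq.datum}, $\sigma$ is a morphism of descent data from
$(\cC\ot_RA,\theta\ot_RA)$ to $K(\cC)$. Hence, with $d=d_\cC$, the left
$R$-linear map $d\ot_RA$ is isomorphic to $d'=d_{K(\cC)}$. The latter is regular,
since $d'td'=d'$ for $t(a\ot a'\ot c)=a\ot a'c$. Lemma~\ref{lem.pure}(2) for
$\alpha^\op$ gives sections $Y^+\to(Y\ot_RA)^+$, natural in the right $R$-module
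$Y$. By naturality they are right $R$-linear if $Y$ is an $R$-bimodule. As $d$ is
a bimodule map, $d^+$ is a right $R$-linear retract of $(d\ot_RA)^+$, and is
therefore regular.

By Lemma~\ref{lem.regular}, $A\ot_R\iota$ maps $A\ot_R\cC^\co$ bijectively onto
$\ker(A\ot_Rd)$, where $\iota:\cC^\co\to\cC$ is the inclusion. By
\eqref{eq.datum}, $\theta$ maps $\cC$ bijectively onto the same kernel. Since
$\theta\mu_\cC=A\ot_R\iota$, the map $\mu_\cC$ is bijective.
\end{proof}

\section{Examples}\label{se.examples}
The examples below show that each of the implications
$$
\mbox{faithfully flat or split}\ \Rightarrow\ \mbox{effective}\ \Rightarrow\
\mbox{finitely effective}\ \Rightarrow\ \mbox{right pure}
$$
is strict.

\begin{example}
The map $\ZZ\to A=\ZZ[1/2]\times\ZZ[1/3]\times\ZZ/2\ZZ$ is pure, because the
product of the first two factors is faithfully flat. It is central, hence
effective. It is not flat, as $A$ has torsion, and it is not split, as
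$\Hom_\ZZ(A,\ZZ)=0$.
\end{example}

\subsubsection*{A herd without a right Galois entwining}
For a commutative ring $k$, let $R_k\subseteq\Mat_2(k)$ be the ring of upper
triangular matrices. Write $E_{ij}$ for the matrix units, and put
$$
A_k=\Mat_2(k)\times k\times k,\qquad\alpha(r)=(r,r_{11},r_{22}),\qquad z=(0,1,0).
$$
The maps
$$
\pi(m,s,t)=E_{11}m+tE_{22},\qquad\pi'(m,s,t)=sE_{11}+mE_{22}
$$
are retractions of $\alpha:R_k\to A_k$. The first is right $R_k$-linear and the
second is left $R_k$-linear. In particular $\alpha$ is pure on both sides.

\begin{example}\label{ex.field}
Let $k$ be a field, $R=R_k$ and $A=A_k$. Let $T=A\oplus zA\oplus zA$, and let the
ring $S=A\times zA\times zA$ act summand by summand. Then $T$ is a progenerator,
and $\beta$ is a split extension which is faithfully flat on both sides. The
bimodule $T$ has a shepherd and a left Galois entwining, but it has no right
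Galois entwining.
\end{example}
\begin{proof}
The map $\beta$ is the diagonal inclusion of the semisimple ring
$\Mat_2(k)\times k^3\times k$ in $B=\Mat_2(k)\times\Mat_3(k)\times k$, so it has
the stated properties.

The element $z$ annihilates $\alpha(E_{12})$ and $\alpha(E_{22})$, while $1-z$
lies in $\alpha(E_{12})A+\alpha(E_{22})A$. Therefore
\begin{equation}\label{eq.z}
z\ot_R1=z\ot_Rz .
\end{equation}
Write $T=\bigoplus_{i=0}^2z_iA$ with $z_0=1$ and $z_1=z_2=z$. Let $u_i\in T$ be
the generator $z_i$ of the $i$-th summand, and let $u_i^*\in T^*$ be the
projection onto that summand. The elements $h_i=u_i^*\ot_Su_i$ commute with $A$,
and
$$
T^*\ot_ST=Ah_0\oplus Ah_1\oplus Ah_2\cong A\oplus Az\oplus Az .
$$
Define $\gamma(x)=x\ot_Rh_i$ for $x$ in the $i$-th summand. This is an $S$-$R$
bimodule map. Axiom (H1) holds because $[x,u_i^*]$ lies in $S$ and sends $u_i$ to
$x$. Axiom (H2) follows from \eqref{eq.z}. Both sides of (H3) equal
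$x\ot h_i\ot h_i$. So $\gamma$ is a shepherd, and it comes from a left Galois
entwining because $\beta^\op$ is effective.

Put $w=(E_{11},0,0)\in A$. As right $R$-modules, $wA\cong E_{11}R$, and $zA$ is a
quotient of $E_{11}R$. Hence every module $M=A\ot_RV$ satisfies
\begin{equation}\label{eq.dim}
\dim_kzM\le\dim_kwM .
\end{equation}
For $M=T^*\ot_ST$ these dimensions are $3$ and $2$. So there is no left
$A$-module isomorphism $T^*\ot_ST\cong A\ot_RC$, whatever $C$ may be.
\end{proof}

\begin{remark}\label{rem.field}
Thus, in hypothesis (ii), the bimodule retraction of $\alpha$ cannot be replaced
by a pair of one-sided retractions, and invertibility cannot be omitted from
Proposition~\ref{prop.inv}. By Theorem~\ref{thm.main}(2), $\alpha$ is not
finitely effective. Explicitly, \eqref{eq.z} shows that $Az$ with
$\theta(az)=az\ot z$ is a descent datum, and it violates \eqref{eq.dim}.

It follows that two-sided purity does not imply effective descent, contrary to
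what is stated in the arXiv version of \cite[Theorem~2.4]{Cae}. The argument
given there needs the sections of Lemma~\ref{lem.pure}(2) to be $R$-linear,
whereas in general they are only additive.
\end{remark}

\subsubsection*{Finite effectivity without effectivity}
The last example is an order in the algebra of Example~\ref{ex.field}. It shows
that parts (2) and (3) of Theorem~\ref{thm.main} describe different classes of
ring maps.

\begin{example}\label{ex.order}
Let $p$ be a prime, $k=\ZZ_{(p)}$, $R=R_k$ and
$A=\alpha(R)+pA_k\subseteq A_k$. Then $\alpha:R\to A$ is finitely effective but
not effective. Thus every shepherd on a progenerator comes from a unique right
Galois entwining, while some shepherd on an infinitely generated projective
generator comes from none.
\end{example}
\begin{proof}
Tensoring with $\QQ$ turns $\alpha$ into $R_\QQ\to A_\QQ$. So the datum
$A_\QQ z$ of Remark~\ref{rem.field} is also a descent datum for $\alpha$. It is
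not effective, since $A_\QQ z\cong A\ot_RV$ would imply
$A_\QQ z\cong A_\QQ\ot_{R_\QQ}(\QQ\ot_\ZZ V)$.

The restriction of $\pi$ to $A$ shows that $\alpha$ is right pure. Since
$k\ot_\ZZ k=k$, an $A$-bimodule of finite type is finitely generated over $k$.
It thus suffices to prove that $\mu_M$ is bijective for every descent datum $M$
that is finitely generated over $k$. Write $V=M^\co$.

The ideal $I=pA_k$ of $A$ satisfies $I^2\subseteq pA$, and $a-\alpha\pi(a)\in I$
for all $a\in A$. Applying $\pi$ to the first factor in the second equation of
\eqref{eq.datum} shows that $\pi(m\su{-1})m\su0\in V$. This element is congruent
to $m$ modulo $IM$. Hence $\overline M=M/AV$ satisfies
$\overline M=I\overline M=I^2\overline M\subseteq p\overline M$. By Nakayama's
lemma $\overline M=0$, so $\mu_M$ is surjective.

Put $e=E_{11}$ and $x=E_{12}$ in $R$, and $y=p(E_{21},0,0)$ and $\ell=pz$ in $A$.
The kernel of $\pi$ on $A$ is $yR\oplus\ell R$. So, as right $R$-modules,
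$$
A=R\oplus yR\oplus\ell R,\qquad yR\cong eR,\qquad\ell R\cong eR/xR .
$$
Moreover, $xy=pe-\ell$, $\ell e=\ell$ and $x\ell=\ell x=0$.

Since $\theta$ is injective, $J=\ker\mu_M$ is the kernel of the map
$\theta\mu_M:A\ot_RV\to A\ot_RM$ induced by the inclusion $V\subseteq M$. The
summands $R$ and $yR$ are projective, and $\ell R\ot_RM\cong eM/xM$. Therefore
$$
J=\{\ell\ot v\mid v\in eV\cap xM\}.
$$
Let $v=xm\in eV$. By the surjectivity of $\mu_M$, we can write
$m=v_0+yv_1+\ell v_2$ with $v_i\in V$. Then $v=xv_0+pev_1-\ell v_1$, so
$$
1\ot(xv_0+pev_1-v)-\ell\ot v_1\in J .
$$
As $J\subseteq\ell R\ot_RV$, it follows that $v=xv_0+pev_1$ and
$\ell\ot v_1\in J$. Consequently $\ell\ot v=p(\ell\ot v_1)\in pJ$. Thus $J=pJ$,
and $J$ is finitely generated over $k$. A second application of Nakayama's lemma
gives $J=0$.

The statements about shepherds follow from Theorem~\ref{thm.main} and its proof.
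\end{proof}

\end{document}
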